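\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Clop}{\mathrm{Clop}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}
\begin{document}
\title[MV-algebras and full automorphism groups]{A representation of
MV-algebras by full automorphism groups of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jen\v ca represented every MV-algebra $M$ as the set of orbits of a group
$G(M)$ acting on a Boolean algebra $B(M)$. We show that the group can be
removed from the data: for every $M$ there is a Boolean algebra $B$ whose
quotient by a canonical ideal is $B(M)$ and whose automorphisms induce
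exactly $G(M)$. We then ask when $M$ is the orbit algebra $B/\Aut(B)$ itself.
This is so for all divisible and all simple MV-algebras, and every MV-algebra
is a retract of such an orbit algebra. We give a necessary condition, prove
that it is sufficient for complete and for countable semisimple MV-algebras,
and show that it is not sufficient in general.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a Boolean algebra and let $G$ be a subgroup of $\Aut(B)$. If
$(B,G)$ is an {\em MV-pair}, a notion recalled below, then the orbits of $G$
form an MV-algebra $\Alg(B,G)$.

In \cite{Jen}, Jen\v ca proved that every MV-algebra $M$ is isomorphic to
$\Alg(B(M),G(M))$. Here $B(M)$ is the Boolean algebra R-generated by the
lattice $M$, and $G(M)$ consists of the automorphisms that preserve a canonical
map $\phi_M:B(M)\to M$. His aim was a purely Boolean description of $\phi_M$.
However, $G(M)$ is defined by means of $\phi_M$, and $B(M)$ alone remembers
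little: it is the same algebra for all countable atomless $M$. So it is natural
to ask whether the group can be taken to be the whole of $\Aut(B)$.

In this paper, we prove that for every $M$ there is an MV-pair $(B,\Aut(B))$
which turns into $(B(M),G(M))$ when we factor out the elements $a$ with
$|[0,a]|<|B|$ (Theorem \ref{thm:all}). Often no factoring is needed. We
isolate a condition (R) which is necessary for $M\simeq\Alg(B,\Aut(B))$, and
we prove that it is sufficient if $M$ is divisible by some integer $m\geq2$,
or simple, or complete, or countable and semisimple (Theorem
\ref{thm:criterion}). In the first two cases (R) always holds. In all four
cases, the elements of $M$ become precisely the isomorphism types of the direct
factors of $B$. Finally, we show that (R) is sufficient neither for all
countable nor for all semisimple algebras. We do not have a criterion for an
arbitrary $M$. All the results are theorems of ZFC.

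MV-pairs and related structures were studied further in \cite{DHJ,Pul,Vet}.
Lawson and Scott \cite{LS} co-ordinatized the countable MV-algebras by AF
inverse monoids, and Wehrung \cite{Weh} realized the positive cones of all
abelian $\ell$-groups, as well as all countable conical refinement monoids, by
Boolean inverse semigroups. In these representations the group or semigroup is
a part of the data. On the other hand, many semigroups are known to
{\em embed} into the semigroup of isomorphism types of Boolean algebras
\cite{AKT,Ket}, and \cite[Theorem 1.18]{GHM} adds partial control of the
remaining direct factors. Our problem allows no additional direct factors at
all. The closest earlier result is due to van Douwen \cite{vD}, see also
\cite{vM}. From a specially constructed subgroup of the circle, he obtained a
compact space with a real measure in which clopen sets are homeomorphic iff
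they have the same measure. In our results the algebra of values is prescribed,
and it need not be linearly ordered or archimedean.

The use of stationary sets as invariants of Boolean algebras in Section 3 goes
back to Shelah \cite{She}, and Lemma \ref{lemma:swindle} is an Eilenberg
swindle. Section 4 uses Sierpi\'nski's method of killing homeomorphisms, as do
\cite{vD,vM}, and a back-and-forth argument familiar from Cantor dynamics
\cite{GW}.

\section{Definitions and basic facts}

We do not distinguish between MV-algebras and MV-effect algebras, and we assume
$0\neq1$. By Mundici's theorem, an MV-algebra $M$ is the interval $[0,u]$ of an
abelian $\ell$-group $\Lambda$ with a strong unit $u$; the partial sum $\oplus$
is the restriction of $+$. We compute in $\Lambda$ and use its Riesz
decomposition and refinement properties. The algebra $M$ is semisimple iff
$\Lambda$ is archimedean. Complete MV-algebras are semisimple, and the simple
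ones are the subalgebras of the real interval $[0,1]$. See \cite{CDM,DP} for
these facts.

For an integer $m\geq2$, let $M[1/m]$ be the interval $[0,u]$ of the
$\ell$-group $\Lambda\otimes\mathbb Z[1/m]$. It contains $M$ as a subalgebra.
We say that $M$ is {\em $m$-divisible} iff every $x\in M$ equals $my$ for some
$y\in M$, that is, iff $M=M[1/m]$.

Let $G$ be a subgroup of $\Aut(B)$ and put $L(a,b)=\{a\wedge f(b):f\in G\}$.
Following \cite{Jen}, we call $(B,G)$ an {\em MV-pair} iff the following hold
for all $a,b\in B$.
\begin{enumerate}
\item[(MVP1)] If $f\in G$ and $a,f(a)\leq b$, then some $h\in G$ satisfies
$h(a)=f(a)$ and $h(b)=b$.
\item[(MVP2)] Each element of $L(a,b)$ lies under a maximal one.
\end{enumerate}
The disjoint join of $B$ then makes the set of orbits into an MV-effect algebra
$\Alg(B,G)$ \cite[Theorem 3.9]{Jen}.

\begin{definition}
An MV-algebra $M$ is {\em $\Aut$-representable} iff there is a Boolean algebra
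$B$ such that $(B,\Aut(B))$ is an MV-pair and $\Alg(B,\Aut(B))\simeq M$.
\end{definition}

It is convenient to work with a homogeneous version of Dobbertin's V-measures
\cite{Dob}.

\begin{definition}
A {\em model} of $M$ is a Boolean algebra $B$ with a map $\mu:B\to M$, additive
on disjoint elements, such that $\mu(1)=u$ and the following hold.
\begin{enumerate}
\item[(M1)] If $\mu(a)=0$, then $a=0$.
\item[(M2)] If $0\leq x\leq\mu(a)$, then $x=\mu(b)$ for some $b\leq a$.
\item[(M3)] If $\mu(a)=\mu(b)$, then there is a $\mu$-preserving isomorphism
$[0,a]\to[0,b]$.
\end{enumerate}
The model is {\em exact} iff $\mu(a)=\mu(b)$ whenever the Boolean algebras
$[0,a]$ and $[0,b]$ are isomorphic.
\end{definition}

If $a\wedge b=0$ and $f:[0,a]\to[0,b]$ is an isomorphism, then there is an
automorphism equal to $f$ under $a$, to $f^{-1}$ under $b$ and to the identity
under $(a\vee b)^\complement$. We call it a {\em swap} of $a$ and $b$.

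\begin{lemma}\label{lemma:model}
Let $(B,\mu)$ be a model of $M$ and let $G$ be the group of all
$\mu$-preserving automorphisms. Then $(B,G)$ is an MV-pair and $\mu$ induces an
isomorphism $\Alg(B,G)\to M$. Conversely, for every MV-pair $(B,G)$ the
quotient map makes $B$ a model of $\Alg(B,G)$.
\end{lemma}
\begin{proof}
If $\mu(a)=\mu(b)$, then (M3) gives a $\mu$-preserving swap of $a\setminus b$
and $b\setminus a$. It maps $a$ to $b$ and is the identity under
$(a\vee b)^\complement$. This proves (MVP1) and shows that the orbits are the
fibres of $\mu$.

Put $x=\mu(a)\wedge\mu(b)$. Every $c\in L(a,b)$ satisfies $\mu(c)\leq x$. Given
such $c$, use (M2) to find $d$ with $c\leq d\leq a$ and $\mu(d)=x$, and then
$b_1\geq d$ with $\mu(b_1)=\mu(b)$. The element $a\wedge b_1\in L(a,b)$ lies
above $c$ and has measure $x$, so it is maximal by (M1). This proves (MVP2).
By (M2), any $x,y\in M$ with $x+y\leq u$ are the measures of two disjoint
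elements. Hence $\mu$ induces an isomorphism of effect algebras.

In the converse, (M1) and (M3) are clear and (M2) is \cite[Lemma 2.5]{Jen}.
\end{proof}

Thus $M$ is $\Aut$-representable iff it has a model in which every automorphism
preserves $\mu$. Every exact model has this property. By \cite[Theorem 4.1 and
Corollary 4.8]{Jen}, $(B(M),\phi_M)$ is a model of $M$.

\begin{example}\label{ex:finite}
A finite Boolean algebra with the counting measure is an exact model of a
finite chain. The algebra of finite and cofinite subsets of $\mathbb N$, with
$\mu(a)=(0,|a|)$ for finite $a$, is a model of Chang's algebra
$[0,(1,0)]\subseteq\mathbb Z\times_{\mathrm{lex}}\mathbb Z$. It is not exact,
but all its automorphisms preserve $\mu$.
\end{example}

Two Boolean algebras are {\em totally different} iff no nonzero principal ideal
of one is isomorphic to a principal ideal of the other.

\begin{lemma}\label{lemma:product}
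The product of pairwise totally different exact models $B_i$ of $M_i$ is an
exact model of $\prod_iM_i$.
\end{lemma}
\begin{proof}
(M1)--(M3) hold coordinatewise. An isomorphism $[0,a]\to[0,b]$ and its inverse
must map elements supported in the $i$-th coordinate to elements supported in
the same coordinate. So $[0,a_i]\simeq[0,b_i]$ for every $i$.
\end{proof}

An element $s\in M$ is {\em singular} iff there is no $x>0$ with $2x\leq s$.
Equivalently, $x\wedge(s-x)=0$ whenever $0\leq x\leq s$. Elements under a
singular element are singular. Taking $x=s\wedge r$, we obtain
\begin{equation}\label{eq:singular}
(s-r)^+\wedge r=0\qquad\text{for singular $s$ and all $r\geq0$.}
\end{equation}

\begin{lemma}\label{lemma:singular}
Let $(B,\mu)$ be a model and let $\mu(a)$ be singular. Then $\mu$ is an order
isomorphism of $[0,a]$ onto $[0,\mu(a)]$.
\end{lemma}
\begin{proof}
It is onto by (M2). If $b,c\leq a$ and $\mu(b)\leq\mu(c)$, then
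$2\mu(b\setminus c)\leq\mu(b\setminus c)+\mu(c\setminus b)\leq\mu(a)$. Hence
$b\leq c$.
\end{proof}

\begin{example}
If $M$ is a Boolean algebra, then $u$ is singular and $M$ is its own only
model. So $M$ is $\Aut$-representable iff it is rigid. In particular, the
four-element Boolean algebra is not $\Aut$-representable.
\end{example}

\section{From MV-algebras to Boolean algebras}

In this section $M$ is an arbitrary MV-algebra. We shall prove two theorems.

\begin{theorem}\label{thm:all}
There is a Boolean algebra $B$ such that $(B,\Aut(B))$ is an MV-pair, the set
$J=\{a\in B:|[0,a]|<|B|\}$ is an ideal, $B/J\simeq B(M)$, and the group induced
by $\Aut(B)$ on $B/J$ corresponds to $G(M)$ under this isomorphism. Moreover,
$M$ is a retract of $\Alg(B,\Aut(B))$.
\end{theorem}

\begin{theorem}\label{thm:divisible}
Let $m\geq2$ and let $\theta\geq|M|+|G(M)|$ be a cardinal with
$\theta^{\aleph_0}=\theta$. There is an exact model $(B,\mu)$ of $M[1/m]$ such
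that
\begin{enumerate}
\item[(a)] $B(M)$ is a subalgebra of $B$ and $\mu$ extends $\phi_M$;
\item[(b)] every element of $G(M)$ extends to an automorphism of $B$;
\item[(c)] $|[0,a]|=\theta^+$ for every nonzero $a\in B$.
\end{enumerate}
\end{theorem}

The first theorem will follow from the second, which needs several lemmas. We
build the Stone space of $B$, together with a group $H$ acting on it, in
$\theta^+$ steps. Most steps enlarge $H$ so as to ensure (M3). The steps of
cofinality $\omega$ create singularities, which force every homeomorphism
between clopen sets to be piecewise in $H$.

Let $Y$ be the Stone space of $B(M)$. We identify $B(M)$ with $\Clop(Y)$ and
let $G(M)$ act on $Y$. We also write $m=\{0,\dots,m-1\}$.

Consider a Stone space $X$, a continuous map $\rho:X\to Y$ and, for each
$q\in Y$, a Radon probability measure $E_q$ on $X$ whose support is
$\rho^{-1}(q)$. For clopen $a$, let $E(a)$ be the function $q\mapsto E_q(a)$.
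A clopen set $a$ is a {\em cell of type $(c,k)$} iff $E(a)=m^{-k}\chi_c$, where
$c\in\Clop(Y)$ and $k\geq0$ is an integer. We call $X$ a {\em bundle} iff every
clopen set is a finite disjoint union of cells.

A {\em projection} of bundles is a continuous map that commutes with $\rho$ and
carries each $E_q$ to $E_q$; it is necessarily onto. A {\em symmetry over}
$g\in G(M)$ is a homeomorphism $h$ of $X$ with $\rho h=g\rho$ that carries each
$E_q$ to $E_{gq}$. An inverse limit of bundles along projections is a bundle.
So is a fibre product of bundles over $Y$, with the product measures: its
clopen sets are finite disjoint unions of {\em boxes}, obtained by restricting
finitely many coordinates to cells, and every box is a cell.

\begin{lemma}\label{lemma:swindle}
Let $X$ be a bundle of weight at most $\theta$ which is a disjoint union of $m$
cells of type $(Y,1)$. There is a bundle $K(X)$ of weight at most $\theta$,
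with an open projection onto $X$, such that the following hold.
\begin{enumerate}
\item[(a)] The group of symmetries of $X$ acts on $K(X)$ by symmetries, and the
projection is equivariant.
\item[(b)] If $a,b\subseteq K(X)$ are clopen and $E(a)=E(b)$, then a symmetry
of $K(X)$ maps $a$ onto $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a clopen set $b\subseteq X$ a {\em block} iff all values of $E(b)$ belong
to $\{1,m^{-1},m^{-2},\dots\}$. With the normalized restrictions of the
measures $E_q$, a block is a bundle. Let $K=K(X)$ be the fibre product whose
factor with index $(b,n)$ is $b$, where $b$ runs through the blocks and
$n<\omega$. The projection onto the factor $(X,0)$ is open, since $\rho$ maps
cells onto clopen sets. A symmetry $h$ of $X$ acts on $K$ by mapping the factor
$(b,n)$ onto the factor $(hb,n)$. This gives (a).

Call a cell of type $(c,k)$ in $K$ {\em standard} iff it has a homeomorphism
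onto $\rho^{-1}(c)\subseteq K$ that commutes with $\rho$ and multiplies $E$ by
$m^k$. Every box is standard. Indeed, let its type be $(c,k)$. If it restricts
a factor $b$ to a cell $d$, replace this factor by the block
$(d\cap\rho^{-1}(c))\cup(b\setminus\rho^{-1}(c))$. Up to normalization of the
measures, the box is the part over $c$ of the new fibre product. Each block
still occurs $\aleph_0$ times in this product, so a reindexing identifies it
with $K$.

Since $K$ is a disjoint union of $m$ boxes of type $(Y,1)$, a standard cell of
type $(c,k)$ splits into $m$ standard cells of type $(c,k+1)$. It also splits
into standard cells along any clopen partition of $c$. Hence $a\setminus b$
and $b\setminus a$ can be cut into standard cells of types $(c_i,k)$, for one
$k$ and one partition $\{c_i\}$ of $Y$. As $E(a\setminus b)=E(b\setminus a)$,
each type occurs equally often in the two sets. Swapping the cells in pairs
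gives a symmetry over the identity that maps $a$ onto $b$.
\end{proof}

\noindent{\bf Notation.} Put $\kappa=\theta^+$ and
$S=\{\delta<\kappa:\mathrm{cf}(\delta)=\omega\}$. The ordinals in
$\kappa\setminus S$ are called {\em plain}. For plain $\alpha$, let $N_\alpha$
be the set of finite strictly increasing sequences of plain ordinals that end
with $\alpha$. For $\delta\in S$, let $L_\delta$ be the set of all strictly
increasing $\omega$-sequences of plain ordinals with supremum $\delta$. Note
that $|L_\delta|\leq\theta$. For $\eta\in L_\delta$ we write
$\eta_n=(\eta(0),\dots,\eta(n))\in N_{\eta(n)}$.

\smallskip
We define an inverse system of bundles $X_\alpha$ ($\alpha<\kappa$) of weight
at most $\theta$ and an increasing chain of groups $H_\alpha$ of size at most
$\theta$. The group $H_\alpha$ acts faithfully on $X_\alpha$ by symmetries, and
the projections $X_\beta\to X_\alpha$ are $H_\alpha$-equivariant. We identify
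sets and functions on $X_\alpha$ with their pullbacks, so that the algebras
$B_\alpha=\Clop(X_\alpha)$ form a chain.

Split $S$ into stationary sets $S_{\alpha,i}$, where $\alpha<\kappa$ and
$i<\theta$. Once $X_\alpha$ is defined, list $B_\alpha$ as
$\{t_{\alpha,i}:i<\theta\}$. For $\delta\in S_{\alpha,i}$ put
$t_\delta=t_{\alpha,i}$ if $\delta>\alpha$, and $t_\delta=\emptyset$ otherwise.
In this way every clopen set that ever appears equals $t_\delta$ for
stationarily many $\delta$.

We start with $X_0=Y$ and $H_0=G(M)$. At limit ordinals we take inverse limits
of bundles and unions of groups.

{\em The step from a plain $\alpha$ to $\alpha+1$.} Let
$C_\alpha=(m\times m)^{H_\alpha\times N_\alpha}$, with the uniform product
measure. Denote its coordinate functions by $z_{h,\nu}$ and $y_{h,\nu}$, and
call them the {\em coordinates of level $\alpha$}. Put $z_\nu=z_{1,\nu}$ and
$y_\nu=y_{1,\nu}$. Let $H_\alpha$ act diagonally on the bundle
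$X_\alpha\times C_\alpha$, shifting the second factor so that
$$
z_\nu(h^{-1}p)=z_{h,\nu}(p),\qquad y_\nu(h^{-1}p)=y_{h,\nu}(p).
$$
Put $X_{\alpha+1}=K(X_\alpha\times C_\alpha)$. Let $H_{\alpha+1}$ be generated
by $H_\alpha$ and by one symmetry as in Lemma \ref{lemma:swindle}(b) for each
pair $a,b\in B_{\alpha+1}$ with $E(a)=E(b)$.

The coordinates enter as direct factors and all projections are onto. So, by
induction on the level, the following hold at every stage after $\beta$.
\begin{enumerate}
\item[(I1)] Every point of $X_\beta$ has a lift with arbitrarily prescribed
coordinates of all levels $\geq\beta$.
\item[(I2)] For each $E_q$, the coordinates of levels $\geq\beta$ are uniformly
distributed, and they are jointly independent of one another and of $B_\beta$.
\end{enumerate}

{\em The step from $\delta\in S$ to $\delta+1$.} For $\eta\in L_\delta$ and
$p\in X_\delta$, let $n_\eta(p)$ be the least $n$ with $z_{\eta_n}(p)\neq0$, or
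$\infty$ if there is none. Put $Z_\eta=\{p:n_\eta(p)=\infty\}$. Outside the
closed set $t_\delta\cap Z_\eta$ define a locally constant function
$$
v_\eta(p)=
\begin{cases}
0&\text{if $p\notin t_\delta$,}\\
y_{\eta_n}(p)&\text{if $p\in t_\delta$ and $n=n_\eta(p)<\infty$.}
\end{cases}
$$
Let $I=H_\delta\times L_\delta$ and
$$
X_{\delta+1}=\{(p,\xi)\in X_\delta\times m^I:
\xi(h,\eta)=v_\eta(h^{-1}p)\text{ whenever the latter is defined}\}.
$$
This is a closed set. It is invariant under the group $H_{\delta+1}=H_\delta$,
which acts on $m^I$ by $(g\xi)(h,\eta)=\xi(g^{-1}h,\eta)$. The next lemma
completes the step.

\begin{lemma}\label{lemma:ladder}
The space $X_{\delta+1}$ can be made a bundle so that $(p,\xi)\mapsto p$ is a
projection and $H_\delta$ acts by symmetries. Each clopen subset of
$X_{\delta+1}$ has a clopen image in $X_\beta$ for all sufficiently large
$\beta<\delta$.
\end{lemma}
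\begin{proof}
Define a continuous function $v_\eta^N$ on all of $X_\delta$ in the same way as
$v_\eta$, but with $n=\min(n_\eta(p),N)$. Let
$\sigma_N:X_\delta\to X_\delta\times m^I$ be the equivariant map
$p\mapsto(p,(v^N_\eta(h^{-1}p))_{h,\eta})$. We shall see that
$E(\sigma_N^{-1}(a))$ is eventually constant for every clopen
$a\subseteq X_\delta\times m^I$, and we take the eventual value as $E(a)$.

Let $a$ depend on $\xi$ only through a finite set $F\subseteq I$. Take
$\beta<\delta$ so large that $a$ comes from $X_\beta\times m^F$, that
$t_\delta\in B_\beta$, that all $h$ occurring in $F$ lie in $H_\beta$, and that
any two distinct $\eta,\eta'$ occurring in $F$ satisfy $\eta(n)\neq\eta'(n)$
for some $n$ with $\eta(n),\eta'(n)<\beta$. Then $a$ is a finite disjoint union
of sets
$$
a_0=b\times\{\xi:\xi|_F=e\},
$$
where $e\in m^F$ and $b\in B_\beta$ is a nonempty cell with the following
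property: for all $(h,\eta)\in F$ and all $n$ with $\eta(n)<\beta$, the
functions $\chi_{ht_\delta}$, $z_{\eta_n}\circ h^{-1}$ and
$y_{\eta_n}\circ h^{-1}$ are constant on $b$.

Call $(h,\eta)\in F$ {\em undecided} iff $b\subseteq ht_\delta$ and all these
$z_{\eta_n}\circ h^{-1}$ vanish on $b$. For the other, {\em decided}, pairs,
$v_\eta\circ h^{-1}$ is defined and constant on $b$, and it agrees there with
$v^N_\eta\circ h^{-1}$ for large $N$. If $e$ differs from one of these
constants, then $a_0\cap X_{\delta+1}$ is empty, and so is $\sigma_N^{-1}(a_0)$
for large $N$.

Suppose that $e$ agrees with all of them, and let $k$ be the number of
undecided pairs. For an undecided pair and large $N$, the function
$v_\eta^N\circ h^{-1}$ equals on $b$ one of the coordinates $y_{h,\eta_n}$ with
$\eta(n)\geq\beta$. Which one is determined by the coordinates $z_{h,\eta_n}$
with $\eta(n)\geq\beta$. By the choice of $\beta$, different pairs use disjoint
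sets of coordinates. So (I2) gives
$$
E(\sigma_N^{-1}(a_0))=m^{-k}E(b)\qquad\text{for large $N$.}
$$
Moreover, the image of $a_0\cap X_{\delta+1}$ in $X_\beta$ is $b$. To see this,
use (I1) to prescribe $z_{h,\eta_n}=1$ and $y_{h,\eta_n}=e(h,\eta)$ for each
undecided pair, where $n$ is the first index with $\eta(n)\geq\beta$.

Thus the limit measures exist, and $E_q(a)>0$ iff $a$ meets the fibre of
$X_{\delta+1}$ over $q$. Hence they have the required supports, and the sets
$a_0\cap X_{\delta+1}$ are cells. The remaining assertions hold because each
$\sigma_N$ is equivariant and leaves $p$ unchanged.
\end{proof}

Let $X$ be the inverse limit of the whole system, with projections
$\pi_\alpha:X\to X_\alpha$. Put $H=\bigcup_\alpha H_\alpha$,
$B=\Clop(X)=\bigcup_\alpha B_\alpha$ and
$$
\mu(a)=\sum_r r\,\phi_M(\{q\in Y:E_q(a)=r\})\in M[1/m],
$$
where $r$ runs through the finitely many values of $E(a)$.

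\begin{lemma}\label{lemma:ismodel}
The pair $(B,\mu)$ is a model of $M[1/m]$ satisfying (a)--(c) of Theorem
\ref{thm:divisible}, and $H$ preserves $\mu$.
\end{lemma}
\begin{proof}
Additivity, $H$-invariance, (M1), (a) and (b) are immediate. Clearly
$|B|\leq\kappa$. For nonzero $a\in B_\alpha$, the sets
$a\cap\{z_{(\beta)}=0\}$ with plain $\beta\geq\alpha$ are distinct by (I1).
This gives (c).

By construction, clopen sets with the same $E$ lie in one $H$-orbit. Given
$a\in B$, take any $n=m^k$ such that $nE(a)$ is integer-valued, and use $k$
coordinates to split $X$ into cells $e_1,\dots,e_n$ of type $(Y,k)$. Put
$c_i=\{q:nE_q(a)\geq i\}$. Then $a$ lies in the orbit of
$\bigcup_i(e_i\cap c_i)$, so we may assume that it equals this set. We have
$n\mu(a)=\sum_i\phi_M(c_i)$.

Let $0\leq x\leq\mu(a)$, with $k$ so large that $nx\in\Lambda$. By Riesz
decomposition and (M2) for $B(M)$, there are $c_i'\leq c_i$ with
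$nx=\sum_i\phi_M(c_i')$. The set $\bigcup_i(e_i\cap c_i')$ has measure $x$.
This proves (M2).

Let $\mu(a)=\mu(b)$, and write $b=\bigcup_j(e_j\cap d_j)$ in the same way, with
the same $n$. By Riesz refinement, there are partitions $c_i=\bigcup_jc_{ij}$
and $d_j=\bigcup_id_{ij}$ with $\phi_M(c_{ij})=\phi_M(d_{ij})$. If $g\in H_0$
maps $c_{ij}$ to $d_{ij}$, then $g(e_i\cap c_{ij})$ and $e_j\cap d_{ij}$ have
the same $E$. So an element of $H$ maps $e_i\cap c_{ij}$ onto $e_j\cap d_{ij}$.
Together, these maps witness (M3).
\end{proof}

It remains to prove exactness. For $\delta\in S$, put
$$
\Sigma_\delta=\bigcup\{h(t_\delta\cap Z_\eta):h\in H_\delta,\ \eta\in L_\delta\}.
$$
The next lemma shows that $\Sigma_\delta$ is determined by the inclusion
$B_\delta\subseteq B$. We write $\partial$ for the boundary in $X_\delta$.

\begin{lemma}\label{lemma:boundary}
For plain $\alpha$, the map $\pi_\alpha$ is open. For $\delta\in S$, the
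following hold.
\begin{enumerate}
\item[(a)] For each $w\in B$, the set $\partial\pi_\delta(w)$ is covered by
finitely many sets $h(t_\delta\cap Z_\eta)$ with $h\in H_\delta$ and
$\eta\in L_\delta$.
\item[(b)] Each of the sets $h(t_\delta\cap Z_\eta)$ equals
$\partial\pi_\delta(w)$ for some clopen $w\subseteq ht_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be plain. We see by induction on $\gamma\geq\alpha$ that each
element of $B_\gamma$ has a clopen image in $X_\alpha$. Limit stages add no
elements. At a step from a plain ordinal the projection is open. At a step from
$\delta\in S$ we have $\delta>\alpha$, and we apply Lemma \ref{lemma:ladder}
with $\beta\geq\alpha$.

(a) Since $\delta+1$ is plain, $\pi_{\delta+1}(w)$ is clopen. So it is defined
using finitely many of the $\xi(h,\eta)$. Outside the corresponding sets
$h(t_\delta\cap Z_\eta)$ these are locally constant functions of $p$, and hence
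so is membership in $\pi_\delta(w)$.

(b) We may assume $h=1$. For $w=\{\xi(1,\eta)=1\}$, we have
$\pi_\delta(w)=(t_\delta\cap Z_\eta)\cup\{v_\eta=1\}$, whose boundary lies in
$t_\delta\cap Z_\eta$. Conversely, let $p\in t_\delta\cap Z_\eta$ and let
$\beta<\delta$ be such that $t_\delta\in B_\beta$. By (I1), some point with the
same image in $X_\beta$ as $p$ has $v_\eta=0$. So $p$ is a boundary point.
\end{proof}

We shall use Fodor's lemma in the following form. If to each $\delta$ in a
stationary subset of $S$ we assign a finite subset of $\delta$ or of
$H_\delta$, then the assignment is constant on a stationary set. Indeed, we
first make the value lie in a fixed $\alpha$ or $H_\alpha$, and then only
$\theta$ values are possible.

\begin{lemma}\label{lemma:frequent}
Let $T\subseteq S$ be stationary and let $\eta^\delta\in L_\delta$ for
$\delta\in T$. Call a finite sequence {\em frequent} iff it is an initial
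segment of $\eta^\delta$ for stationarily many $\delta\in T$. Then every
frequent sequence, including the empty one, is an initial segment of some $\nu$
such that $\nu^\frown\beta$ is frequent for unboundedly many $\beta<\kappa$.
\end{lemma}
\begin{proof}
Suppose that this fails for a frequent $\nu_0$. Then each extension of $\nu_0$
has at most $\theta$ frequent one-term extensions. So $\nu_0$ has at most
$\theta$ frequent extensions, and all their terms lie below some
$\gamma<\kappa$. For each $\delta>\gamma$ such that $\eta^\delta$ extends
$\nu_0$, some initial segment of $\eta^\delta$ is therefore not frequent. By
Fodor's lemma one such segment occurs for stationarily many $\delta$, a
contradiction.
\end{proof}

A point $p\in X$ is {\em marked} iff $p\in\bigcup_{\eta\in L_\delta}Z_\eta$ for
stationarily many $\delta\in S$. It is {\em special} iff there is
$\alpha<\kappa$ such that, for all coordinates of levels $\geq\alpha$,
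$$
z_{h,\nu}(p)=0\iff h=1.
$$
By (I1), the special points are dense. If $p$ is special and $h\neq1$, then
$z_\nu(h^{-1}p)\neq0$ at all sufficiently high levels. So the orbit $Hp$
contains no marked point other than $p$.

From now on, $f:a\to b$ is a homeomorphism between nonempty clopen subsets of
$X$. There is a club $C\subseteq\kappa$ such that, for $\delta\in C$, we have
$a,b\in B_\delta$ and $f$ maps $[0,a]\cap B_\delta$ onto $[0,b]\cap B_\delta$.
For such $\delta$, $f$ induces a homeomorphism $\pi_\delta(a)\to\pi_\delta(b)$,
which maps $\partial\pi_\delta(w)$ onto $\partial\pi_\delta(f(w))$ for every
clopen $w\subseteq a$. By Lemma \ref{lemma:boundary},
\begin{equation}\label{eq:sigma}
p\in\Sigma_\delta\iff f(p)\in\Sigma_\delta
\qquad(p\in a,\ \delta\in C\cap S).
\end{equation}

\begin{lemma}\label{lemma:marked}
If $p\in a$ is special, $h\in H$ and $h^{-1}f(p)$ is marked, then $f(p)=hp$.
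\end{lemma}
\begin{proof}
Put $p'=h^{-1}f(p)$ and choose $\eta^\delta\in L_\delta$ with
$p'\in Z_{\eta^\delta}$ for stationarily many $\delta$. Then $z_\nu(p')=0$ for
every nonempty frequent $\nu$. By Lemma \ref{lemma:frequent}, we can choose,
for each frequent $\nu$ and each $\beta<\kappa$, a frequent proper extension of
$\nu$ ending above $\beta$. The ordinals closed under this choice contain a
club $C'$. For {\em every} $\delta\in C'\cap S$, iterating the choice along a
cofinal sequence gives $\eta\in L_\delta$ with $p'\in Z_\eta$.

Let $t$ be a clopen neighbourhood of $p'$. There are stationarily many
$\delta\in C\cap C'\cap S$ with $t_\delta=t$ and $h\in H_\delta$. For each of
them $f(p)\in\Sigma_\delta$, so $p\in\Sigma_\delta$ by (\ref{eq:sigma}). That
is, $g^{-1}p\in t\cap Z_\eta$ for some $g\in H_\delta$ and $\eta\in L_\delta$.
By Fodor's lemma, one $g$ serves for stationarily many $\delta$. Then $g^{-1}p$
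is marked, so it equals $p$, and $p\in t$. As $t$ was arbitrary, $p=p'$.
\end{proof}

\begin{lemma}\label{lemma:somewhere}
The map $f$ agrees with an element of $H$ on a nonempty clopen set.
\end{lemma}
\begin{proof}
Let $a\in B_\alpha$. For each $\delta\in C\cap S$ with $\delta>\alpha$ and
$t_\delta=a$, choose $\eta^\delta\in L_\delta$ with $\eta^\delta(0)\geq\alpha$.
By both parts of Lemma \ref{lemma:boundary}, there is a finite
$F_\delta\subseteq H_\delta$ such that
\begin{equation}\label{eq:cover}
f(a\cap Z_{\eta^\delta})\subseteq
\bigcup\{hZ_\eta:h\in F_\delta,\ \eta\in L_\delta\}.
\end{equation}
By Fodor's lemma, $F_\delta=F$ on a stationary set $T$. Apply Lemma
\ref{lemma:frequent} to $T$ and the empty sequence to obtain $\nu$. Let $a'$ be
the set of $p\in a$ such that $z_{\nu'}(p)=0$ for all nonempty initial segments
$\nu'$ of $\nu$. It is clopen, and it is nonempty by (I1).

Let $p\in a'$ be special. Choose $\beta$ so that $\nu^\frown\beta$ is frequent
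and $z_{\nu'}(p)=0$ for all $\nu'$ of levels $\geq\beta$. Then
$p\in Z_{\eta^\delta}$ for the stationarily many $\delta\in T$ for which
$\eta^\delta$ extends $\nu^\frown\beta$. Since $F$ is finite, (\ref{eq:cover})
shows that $h^{-1}f(p)$ is marked for some $h\in F$. By Lemma
\ref{lemma:marked}, $f(p)=hp$.

The special points are dense, so the finitely many closed sets $\{f=h\}$,
$h\in F$, cover $a'$. One of them has nonempty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisible}]
By Lemma \ref{lemma:ismodel}, it suffices to show that $\mu(a)=\mu(b)$. Lemma
\ref{lemma:somewhere} applies to every restriction of $f$ to a nonempty clopen
set. So there are disjoint nonempty clopen sets $a_i$, with union dense in $a$,
and $h_i\in H$ such that $f=h_i$ on $a_i$. Only finitely many $a_i$ can have
the same $E$, so there are at most $\theta$ of them. Choose a plain $\alpha$
with $a_i\in B_\alpha$ and $h_i\in H_\alpha$ for all $i$.

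Let $\nu=(\alpha)$ and $w=\{p\in a:z_\nu(f(p))=0\}$. The image $w'$ of $w$ in
$X_\alpha\times C_\alpha$ is clopen, by Lemmas \ref{lemma:swindle} and
\ref{lemma:boundary}. For $h\in H_\alpha$, put
$D_h=\{z_{h^{-1},\nu}=0\}\subseteq C_\alpha$. These sets are pairwise distinct,
and
$$
w'\cap(a_i\times C_\alpha)=a_i\times D_{h_i}.
$$
Let $a_h$ be the set of $p\in a$ such that the section of $w'$ over
$\pi_\alpha(p)$ is $D_h$. Since $w'$ is clopen, its sections vary in a locally
constant way. So the sets $a_h$ are clopen and disjoint, and only finitely many
are nonempty. As $a_i\subseteq a_{h_i}$, density shows that they cover $a$ and
that $f=h$ on $a_h$. Therefore
$\mu(b)=\sum_h\mu(ha_h)=\sum_h\mu(a_h)=\mu(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Theorem \ref{thm:divisible} with $m=2$ and cardinals
$\theta_0<\theta_1<\cdots$ to obtain exact models $(B^n,\mu_n)$. By (c), they
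are pairwise totally different. Let $B\subseteq\prod_nB^n$ consist of the
sequences $a=(a_n)$ that are eventually equal to an element $a_\infty$ of
$B(M)$. Let $N$ be the MV-algebra of sequences in $M[1/2]$ that are eventually
equal to an element of $M$. Clearly, $M$ is a retract of $N$. Define
$\mu:B\to N$ by $\mu(a)=(\mu_n(a_n))$.

(M1) is clear. (M2) follows from (M2) for $B(M)$ and for finitely many $B^n$.
If $\mu(a)=\mu(b)$, take $g\in G(M)$ with $g(a_\infty)=b_\infty$. Choose
automorphisms $f_n$ of $B^n$ with $f_n(a_n)=b_n$ that extend $g$ for all large
$n$. Together they form a $\mu$-preserving automorphism of $B$, which gives
(M3). As $B$ contains all finitely supported sequences, the proof of Lemma
\ref{lemma:product} shows that the model is exact. Hence $(B,\Aut(B))$ is an
MV-pair with $\Alg(B,\Aut(B))\simeq N$.

We have $|B|=\sup_n\theta_n^+$, so $J=\{a:a_\infty=0\}$ by (c), and
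$B/J\simeq B(M)$. Every automorphism of $B$ preserves $J$ and $\mu$. Since the
eventual value of $\mu(a)$ is $\phi_M(a_\infty)$, the induced automorphism lies
in $G(M)$. Conversely, $g\in G(M)$ is induced by any sequence of extensions of
$g$ to the algebras $B^n$.
\end{proof}

\section{From semisimple MV-algebras to Boolean algebras}

The product measures of the previous section require divisibility. In this
section we do without it, by splitting points of a Cantor space. We write
$\cc=2^{\aleph_0}$.

\begin{theorem}\label{thm:semisimple}
Let $M$ be an MV-algebra without nonzero singular elements. If $M$ is simple,
then it has an exact model. If $M$ is countable and semisimple, then it has
$2^\cc$ pairwise totally different exact models.
\end{theorem}

We treat the two cases together. In the countable case, put $M_0=M$. In the
simple case $M$ is dense in $[0,1]$, and we let $M_0$ be a countable dense
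subalgebra.

Represent $M_0$ by continuous functions on its maximal spectrum, a compact
Hausdorff space in which their cozero sets form a base. For each $x>0$ and each
$n\geq1$, there is $y>0$ in $M_0$ with $(n+1)y\leq x$. So the open set of
points $\sigma$ such that $0<y(\sigma)<1/n$ for some $y\in M_0$ is dense. By
Baire's theorem, there is a countable dense set $D$ of points at each of which
$M_0$ takes infinitely many values. We regard $M$ as a subalgebra of $[0,1]^D$.
In the simple case, $D$ is a singleton.

In place of $B(M_0)$ we use the AF representation of $M_0$, see \cite{LS}. By
\cite{EHS}, the unital $\ell$-group of $M_0$ is the dimension group of a
Bratteli diagram. Let $Y$ be the space of infinite paths of the diagram. Let
$G$ be the union over $n$ of the groups that permute the initial segments of
length $n$ with a common last vertex. Taking classes in the dimension group
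gives a model $\phi:\Clop(Y)\to M_0$. Both $\Clop(Y)$ and $G$ are countable,
$G$ preserves $\phi$, and the following hold.
\begin{enumerate}
\item[(G1)] If $\phi(a)\leq\phi(b)$, then $ga\subseteq b$ for some $g\in G$.
\item[(G2)] An element of $G$ that fixes a point is the identity near it.
\end{enumerate}
Since $M_0$ has no atoms, $Y$ has no isolated points. For $\sigma\in D$, let
$\mu_\sigma$ be the invariant Borel probability measure extending
$a\mapsto\phi(a)(\sigma)$, and let $Y_\sigma$ be its support.

\begin{lemma}\label{lemma:minimal}
Every orbit in $Y_\sigma$ is dense in $Y_\sigma$, and $\mu_\sigma$ vanishes on
points. In particular, $Y_\sigma$ is perfect.
\end{lemma}
\begin{proof}
Let $c$ be a clopen set meeting $Y_\sigma$, and take $n$ with
$n\mu_\sigma(c)\geq1$. A clopen set $d$ with $\phi(d)=u\wedge n\phi(c)$ has
$\mu_\sigma(d)=1$, so it contains $Y_\sigma$. By Riesz decomposition and (G1),
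$d$ is covered by $n$ translates of $c$. So every orbit in $Y_\sigma$ meets
$c$. As $\mu_\sigma$ takes infinitely many values, $Y_\sigma$ is infinite.
Hence all its orbits are infinite, and invariance shows that points are null.
\end{proof}

A homeomorphism between open subsets of a $G$-space is called a
{\em $G$-homeomorphism} iff it agrees locally with elements of $G$.

\begin{lemma}\label{lemma:forth}
Let $G$ act on a Stone space $X$ and preserve an additive map
$\mu:\Clop(X)\to\mathbb R^D$. Let $O,O'$ be countable unions of clopen sets.
Suppose that, for all clopen $a\subseteq O$ and $b\subseteq O'$ with
$\mu(a)=\mu(b)$, every clopen set contained in $O\setminus a$ has a translate
in $O'\setminus b$, and vice versa. Then there is a $G$-homeomorphism
$O\to O'$.
\end{lemma}
\begin{proof}
List the clopen sets that make up $O$ and $O'$. Start with the empty map and
extend it alternately, so that the domain or the range covers the next set in
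the list. At each stage we have a $G$-homeomorphism between clopen sets. These
have equal measure, so the next extension exists.
\end{proof}

A {\em cut} at $p\in Y$ is a partition of $Y\setminus\{p\}$ into open sets
$W^0,W^1$, both having $p$ in their closure.

\begin{lemma}\label{lemma:cut}
Let $p,q,q'$ be distinct points of $Y_\sigma$.
\begin{enumerate}
\item[(a)] There is a $G$-homeomorphism
$\psi:Y\setminus\{p\}\to Y\setminus\{q,q'\}$. If $V$ is clopen, $q\in V$ and
$q'\notin V$, then $\psi^{-1}(V)$, $\psi^{-1}(Y\setminus V)$ is a cut at $p$.
\item[(b)] In the simple case, for each real $0<\gamma<1$ there is a cut at $p$
with $\mu_\sigma(W^0)=\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a,b$ be as in Lemma \ref{lemma:forth} and let $a_1$ be a clopen set
disjoint from $a\cup\{p\}$. The set $e=Y\setminus(a\cup a_1)$ is a
neighbourhood of $p$. By Lemma \ref{lemma:minimal}, it contains disjoint
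translates of small neighbourhoods of $q$ and $q'$. So $\{q,q'\}$ has a clopen
neighbourhood $e'$, disjoint from $b$, with $\phi(e')\leq\phi(e)$. By (G1),
$a_1$ has a translate in $Y\setminus(b\cup e')$. The other direction is the
same, so $\psi$ exists. The two preimages are closed in $Y\setminus\{p\}$ and
not compact, so they form a cut.

(b) Let $Y=c_0\supsetneq c_1\supsetneq\cdots$ be a clopen base at $p$, and put
$r_0=\gamma$. Suppose that $0<r_n<\phi(c_n)$. Since $M_0$ is dense in $[0,1]$,
there is a clopen $w_n\subseteq c_n\setminus c_{n+1}$ such that
$r_{n+1}=r_n-\phi(w_n)$ satisfies $0<r_{n+1}<\phi(c_{n+1})$. Let
$W^0=\bigcup_nw_n$ and $W^1=Y\setminus(W^0\cup\{p\})$. As $\phi(c_n)\to0$, we
have $\mu_\sigma(W^0\cap c_n)=r_n$ for all $n$. So both sets meet every $c_n$.
\end{proof}

A {\em task} is a pair $\tau=(\sigma,f)$, where $\sigma\in D$ and $f$ is either
empty or a continuous injection of an uncountable Borel subset of $Y_\sigma$
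into $Y$ such that $f(y)\notin Gy$ for all $y$. There are at most $\cc$ tasks.
For each pair $i=(\tau,\xi)$ with $\xi<\cc$, choose points
$p_i,q_i,q_i'\in Y_\sigma$, where $p_i\in\mathrm{dom}(f)$ if $f$ is nonempty.
We require that all the points $p_i,q_i,q_i'$ and $f(p_i)$, for all $i$, lie in
pairwise distinct orbits. This is possible by a recursion of length $\cc$,
because orbits are countable, $f$ is injective and uncountable Borel sets have
size $\cc$.

In the countable case, take the cut $W^0_i,W_i^1$ at $p_i$ given by Lemma
\ref{lemma:cut}(a) for $p_i,q_i,q_i'$. In the simple case, list
$M\setminus\{0,1\}$ as $\{\gamma_\xi:\xi<\cc\}$ and take a cut at $p_i$ with
$\mu_\sigma(W_i^0)=\gamma_\xi$.

Let $Q\subseteq\cc$ be nonempty; in the simple case we only allow $Q=\cc$. Call
$i=(\tau,\xi)$ {\em active} iff $\xi\in Q$. Let $B_Q$ be the algebra of subsets
of $Y$, modulo finite sets, generated by $\Clop(Y)$ and the translates of
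$W_i^0$ for active $i$. Put $\mu(a)=(\mu_\sigma(a))_{\sigma\in D}$.

By (G2), the germ of $gW_i^0$ at $gp_i$ depends only on the point $gp_i$. So,
by compactness, every element of $B_Q$ is a finite disjoint union of clopen
sets and sets of the form
\begin{equation}\label{eq:pieces}
g(c\cap W_i^\varepsilon),
\end{equation}
where $g\in G$, $i$ is active, $\varepsilon\in\{0,1\}$ and $c$ is a clopen
neighbourhood of $p_i$. Let $X_Q$ be the Stone space of $B_Q$ and let
$\pi:X_Q\to Y$ be the natural equivariant map. We see that the fibres of $\pi$
have two points over the orbits of the active $p_i$, and one point elsewhere. A
clopen subset of $X_Q$ splits only finitely many fibres. The space $X_Q$ is
first countable and has no isolated points, and the Radon measures on it
defined by the $\mu_\sigma$ vanish on points.

\begin{lemma}\label{lemma:splitmodel}
The pair $(B_Q,\mu)$ is a model of $M$.
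\end{lemma}
\begin{proof}
(M1) holds because every nonzero element contains a nonempty clopen subset of
$Y$. We shall use the following observation. Let $a,b\subseteq X_Q$ be clopen,
$x\in a$ and $x'\in b$. A $G$-homeomorphism
$a\setminus\{x\}\to b\setminus\{x'\}$ extends to a homeomorphism $a\to b$ of
the one-point compactifications. By countable additivity, the extension
preserves $\mu$.

Consider the countable case. The map $\psi$ defining the $i$-th cut takes
$c\cap W^0_i$ onto $V'\setminus\{q_i\}$, where
$V'=V\setminus\psi(Y\setminus c)$ is clopen. It lifts to a $G$-homeomorphism
between the $\pi$-preimages of these sets. The fibre over $q_i$ is a singleton,
so the observation gives a $\mu$-preserving isomorphism between the principal
ideals of $c\cap W_i^0$ and $V'$ in $B_Q$. The same applies to $W_i^1$.

Thus every $a\in B_Q$ splits into finitely many pieces that are isomorphic in
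this sense to sets $c_j\in\Clop(Y)$. We have $\sum_j\phi(c_j)=\mu(a)\leq u$, so
by (G1) we can make the $c_j$ disjoint. Hence $[0,a]$ has a $\mu$-preserving
isomorphism onto the principal ideal of an element of $\Clop(Y)$. It follows
that $\mu(a)\in M$. Now (M2) follows from (M2) for $\phi$, and (M3) from (G1).

Consider the simple case. Since $W_i^\varepsilon\setminus c$ is clopen, the
sets (\ref{eq:pieces}) have measures in $M$. By the choice of the $\gamma_\xi$,
the range of $\mu$ is exactly $M$. Each element of $B_Q$ lies between two
elements of $\Clop(Y)$ with arbitrarily close measures. So, by (G1),
$\mu(a)<\mu(b)$ implies $ga\leq b$ for some $g\in G$. This gives (M2).

Let $\mu(a)=\mu(b)>0$, and remove one point from each of $a$ and $b$ to obtain
$O$ and $O'$. Let $a_0\subseteq O$ and $b_0\subseteq O'$ be clopen sets of
equal measure. A clopen set in $O\setminus a_0$ has measure strictly less than
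$\mu(b\setminus b_0)$, hence less than that of some clopen set in
$O'\setminus b_0$, and vice versa. So Lemma \ref{lemma:forth} applies, and the
observation gives (M3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semisimple}]
Let $F:a\to b$ be a homeomorphism between nonempty clopen sets
$a\subseteq X_Q$ and $b\subseteq X_{Q'}$. Call $y\in\pi(a)$ {\em regular} iff
its fibre is split by none of the sets $F^{-1}(b\cap\pi^{-1}(c))$,
$c\in\Clop(Y)$. All but countably many $y\in\pi(a)$ are regular. For regular
$y$, the fibre over $y$ lies in $a$ and $F$ maps it into the fibre over a
single point $f(y)$. The map $f$ is at most two-to-one, and it is continuous
because $\pi$ is closed.

Define the regular points of $\pi(b)$ in the same way, using $F^{-1}$. The set
$A$ of regular $y$ with $f(y)$ regular is cocountable in $\pi(a)$. For
$y\in A$, $F$ maps the fibre over $y$ {\em onto} the fibre over $f(y)$. So $f$
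is injective on $A$ and preserves the sizes of fibres there.

For $\sigma\in D$, the Borel set
$A_\sigma=\{y\in A\cap Y_\sigma:f(y)\notin Gy\}$ is countable. Otherwise
$\tau=(\sigma,f|_{A_\sigma})$ would be a task. For $i=(\tau,\xi)$ with
$\xi\in Q$, the fibre over $p_i$ in $X_Q$ would have two points and the fibre
over $f(p_i)$ in $X_{Q'}$ only one.

Thus, up to a $\mu_\sigma$-null set, $\pi(a)$ is a countable disjoint union of
Borel subsets of $A$ on each of which $f$ agrees with an element of $G$. Their
images are disjoint subsets of $\pi(b)$. Hence
$\mu_\sigma(a)\leq\mu_\sigma(b)$ and, by symmetry, $\mu(a)=\mu(b)$. Taking
$Q=Q'$, we see that $B_Q$ is exact.

Next, choose $\sigma$ with $\mu_\sigma(a)>0$ and let $\tau=(\sigma,\emptyset)$.
The element $a$ contains a clopen subset of $Y$ that meets $Y_\sigma$. By Lemma
\ref{lemma:minimal}, the orbit of each $p_{(\tau,\xi)}$ meets $\pi(a)$. For all
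but countably many $\xi$, it therefore contains a point
$y\in A\setminus A_\sigma$. Then $f(y)$ lies in the same orbit, and comparing
the fibres we obtain $\xi\in Q\iff\xi\in Q'$. So $B_Q$ and $B_{Q'}$ are totally
different whenever the symmetric difference of $Q$ and $Q'$ is uncountable. To
get $2^\cc$ such sets, split $\cc$ into $\cc$ uncountable pieces and take all
nonempty unions of pieces.
\end{proof}

\section{From Boolean algebras to MV-algebras}

We can now say which MV-algebras arise as $\Alg(B,\Aut(B))$, within four
classes. Consider the following condition on $M$.
\begin{enumerate}
\item[(R)] If $s,t\in M$ are singular and the lattices $[0,s]$ and $[0,t]$ are
isomorphic, then $s=t$.
\end{enumerate}
It holds in every $m$-divisible algebra, where $0$ is the only singular
element, and in every chain.

\begin{theorem}\label{thm:criterion}
Every $\Aut$-representable MV-algebra satisfies (R). If $M$ is $m$-divisible
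for some $m\geq2$, or simple, or complete, or countable and semisimple, then
the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ has an exact model.
\item[(b)] $M$ is $\Aut$-representable.
\item[(c)] $M$ satisfies (R).
\end{enumerate}
For countable $M$, (R) holds iff $M$ has at most one nonzero singular element.
\end{theorem}

We need one more lemma.

\begin{lemma}\label{lemma:typeone}
Let $M$ be semisimple and satisfy (R). If there is a nonzero singular element
under each nonzero element, then every model of $M$ is exact.
\end{lemma}
\begin{proof}
Let $f:[0,a]\to[0,b]$ be an isomorphism. Call $v\leq a$ {\em good} iff $\mu(v)$
and $\mu(f(v))$ are singular. Elements under a good element are good, and there
is a nonzero good element under each nonzero element of $[0,a]$. By Lemma
\ref{lemma:singular} and (R), $\mu(f(v))=\mu(v)$ for good $v$.

Suppose that $d=(\mu(a)-\mu(b))^+>0$, and take a singular $s$ with $0<s\leq d$.
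By semisimplicity, there is a largest $k\geq1$ with $ks\leq\mu(a)$. Put
$r=\mu(a)-ks$ and $s'=(s-r)^+$. Then $s'>0$, and $s'\wedge r=0$ by
(\ref{eq:singular}). Choose disjoint $a_1,\dots,a_k\leq a$ of measure $s$.
Shrinking $s'$ successively $k$ times, we find $0<t\leq s'$ and good elements
$v_i\leq a_i$ with $\mu(v_i)=t$. Then $\mu(b)\geq kt$, so
$$
t\leq d\leq\mu(a)-kt=r+k(s-t).
$$
But $t\wedge r=t\wedge(s-t)=0$, which forces $t=0$. This contradiction shows
that $\mu(a)\leq\mu(b)$. The opposite inequality is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]~

(a)$\implies$(b): This is Lemma \ref{lemma:model}.

(b)$\implies$(c): Here $M$ may be arbitrary. Take a model in which all
automorphisms preserve $\mu$. Let $s=\mu(a)$ and $t=\mu(b)$ be as in (R). By
Lemma \ref{lemma:singular}, there is an isomorphism $f:[0,a]\to[0,b]$. Choose
$a'\leq a$ with $\mu(a')=(s-t)^+$. By (\ref{eq:singular}), $a'\wedge b=0$, so
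we can swap $a'$ and $f(a')$. Therefore $(s-t)^+=\mu(f(a'))\leq t$, and
(\ref{eq:singular}) gives $s\leq t$. By symmetry, $s=t$.

Before going on, we prove the last assertion. Let $M$ be countable and satisfy
(R), and let $s>0$ be singular. The countable Boolean algebra $[0,s]$ has at
most one atom. It has no nonzero atomless principal ideal, since all countable
atomless Boolean algebras are isomorphic. So $s$ is an atom, and it is unique
by (R). The converse is trivial.

(c)$\implies$(a): If $M$ is $m$-divisible, apply Theorem \ref{thm:divisible}.
If $M$ is simple, apply Example \ref{ex:finite} or Theorem
\ref{thm:semisimple}. In the other two cases we use that $e\wedge(u-e)=0$
implies $M\simeq[0,e]\times[0,u-e]$, and we omit trivial factors.

Let $M$ be countable and semisimple. By Theorem \ref{thm:semisimple}, we may
assume that there is a nonzero singular element $s$. It is unique and it is an
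atom. Let $k$ be the largest integer with $ks\leq u$. Then $s\wedge(u-ks)=0$,
so $M$ is the product of the finite chain $[0,ks]$ and an algebra to which
Theorem \ref{thm:semisimple} applies. The exact model of the first factor is
finite and that of the second is atomless. Now use Lemma \ref{lemma:product}.

Let $M$ be complete, and let $e$ be the join of all elements disjoint from
every singular element. Since meets distribute over joins, $e$ has the same
property, and so has $2e\wedge u$. Hence $2e\wedge u=e$, that is,
$e\wedge(u-e)=0$. The factor $[0,u-e]$ has an exact model $B_1$, by Lemma
\ref{lemma:typeone}.

The factor $[0,e]$ is $2$-divisible. Indeed, let $x\leq e$. For a chain of
elements $y_i$ with $2y_i\leq x$, we have $y_i+y_j\leq x$ for all $i,j$, and so
$2\bigvee_iy_i\leq x$. Thus there is a maximal $y\in M$ with $2y\leq x$. Then
$x-2y$ is singular and lies under $e$, so it is $0$. Apply Theorem
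\ref{thm:divisible} to $[0,e]$ with $\theta\geq|B_1|$. The resulting model is
totally different from $B_1$, and Lemma \ref{lemma:product} completes the
proof.
\end{proof}

Neither word can be omitted from the assumption ``countable and semisimple''.

\begin{example}
The countable chain $[0,(2,0)]$ in $\mathbb Z\times_{\mathrm{lex}}\mathbb Z$
satisfies (R), but it is not $\Aut$-representable. In any model, an element of
measure $(0,n)$ is a join of $n$ atoms. So, if $\mu(a)=(1,0)$, then both
$[0,a]$ and $[0,a^\complement]$ are algebras of finite and cofinite subsets of
infinite sets. For an atom $e\leq a$, we have $[0,a]\simeq[0,a\setminus e]$ and
$[0,a^\complement]\simeq[0,a^\complement\vee e]$. Hence some automorphism maps
$a$ to $a\setminus e$, and it does not preserve $\mu$.
\end{example}

\begin{proposition}
Let $F$ be the free MV-algebra on one generator and let $\lambda\geq1$ be a
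cardinal. The power $F^\lambda$ is semisimple and has no nonzero singular
elements. It is $\Aut$-representable iff $\lambda\leq2^\cc$.
\end{proposition}
\begin{proof}
By McNaughton's theorem \cite{CDM}, $F$ consists of the continuous piecewise
linear functions $[0,1]\to[0,1]$ with integer coefficients. If $x\in F$ is
nonzero, take an irrational $r$ with $x(r)>0$ and $w\in F$ with $0<w(r)<x(r)$.
Then $y=w\wedge(x-w)^+$ satisfies $0<2y\leq x$. This proves the first
assertion. If $\lambda\leq2^\cc$, then $F^\lambda$ has an exact model, by
Theorem \ref{thm:semisimple} and Lemma \ref{lemma:product}.

Let $(B,\mu)$ be any model of $F$. For a rational $r\in[0,1]$ with denominator
$n$, the measure $b\mapsto\mu(b)(r)$ takes values in $\frac1n\mathbb Z$. So the
quotient of $B$ by its null ideal is finite. By (M1), these countably many
quotients separate the elements of $B$. Hence $B$ embeds into the power set of
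$\mathbb N$, and there are at most $2^\cc$ possible isomorphism types of $B$.

Now let $\lambda>2^\cc$. In a model of $F^\lambda$, choose elements $e_i$
($i<\lambda$) whose measures are the units of the factors. They are pairwise
disjoint, and each $[0,e_i]$ is a model of $F$. So $[0,e_i]\simeq[0,e_j]$ for
some $i\neq j$, and a swap of $e_i$ and $e_j$ does not preserve $\mu$.
\end{proof}

\end{document}
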